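# Removing a Promise, at a Price: The Cost of Extending Algorithms with Concentrated Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Private algorithms are often designed in two steps: first for a set of well-behaved datasets, and then, by extension, for all datasets. Under pure differential privacy the second step is always possible and costs a factor of 2. We ask whether the same holds under *zero-concentrated differential privacy* (zCDP), the standard framework for analyzing Gaussian noise.

We show that it does not, and we determine the price. Consider datasets of $n$ records from a universe of polynomial size. Every algorithm that is $\rho$-zCDP on a subset of the datasets has an $O(\rho+\log n)$-zCDP extension, and this is optimal up to constants for all $\rho\ge n^{-2/3+\eta}$, for any fixed $\eta>0$. The largest factor by which extension can inflate $\rho$ is $n^{2/3}$, up to logarithmic factors, and this loss is already forced by the Gaussian mechanism. In particular, extension at constant-factor cost is guaranteed if and only if $\rho=\Omega(\log n)$. The results carry over to Gaussian differential privacy.

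## 1 Introduction

Many statistics are stable on the datasets one expects to see and unstable on contrived ones. A mean is stable when there are no outliers, and a subgraph count is stable when degrees are small. Differential privacy [DMNS06], however, must hold on every input, including inputs that violate such promises.

Suppose an algorithm is private on the datasets that satisfy a promise. Can it be made private everywhere, without changing its behavior on those datasets? In this paper we answer this question for concentrated differential privacy [DR16, BS16].

**Extending Pure Differential Privacy.** Early answers addressed particular promises and statistics, through projections and Lipschitz extensions [BBDS13, KNRS13, RS16]. Projections for degree promises remain an active subject [ASSSU26].

The general answer for pure privacy is due to Borgs, Chayes, Smith and Zadik [BCSZ18a, BCSZ18b]: an algorithm that is $\varepsilon$-private on any subset of a metric space has a $2\varepsilon$-private extension. Their theorem gives near-optimal estimators for random graphs [BCSZ18a] and optimal ones for medians [TVZ20]. Chen, Sridharan and Steurer [CSS26] give another extension lemma for pure privacy, which mixes with a dominating reference distribution.

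These general results need likelihood ratios that are bounded pointwise. They therefore do not cover the Gaussian mechanism.

**Concentrated Privacy and the Extension Cost.** Let the inputs be the vertices of a finite connected graph $\mathcal M$, whose edges join neighboring datasets, and let $d$ be its path metric. The main example is $\mathcal M=\mathcal X^n$ with the Hamming metric. We write $D_\alpha$ for the Rényi divergence of order $\alpha$.

**Definition 1.1.** An algorithm $\mathcal A$ defined on $\mathcal H\subseteq\mathcal M$ is *$\rho$-zCDP on $\mathcal H$* if
$$D_\alpha(\mathcal A(x)\,\|\,\mathcal A(y))\le \alpha\rho\, d(x,y)^2\qquad\text{for all }x,y\in\mathcal H\text{ and }\alpha>1 .$$

By group privacy [BS16], this is the usual definition when $\mathcal H=\mathcal M$. It is therefore satisfied by the restriction to $\mathcal H$ of any $\rho$-zCDP algorithm.

An *extension* of $\mathcal A$ is an algorithm on $\mathcal M$ that has the same output distribution as $\mathcal A$ at every $x\in\mathcal H$. The *extension cost* $\operatorname{ext}(\rho)$ is the infimum of the $\rho'$ such that every $\rho$-zCDP algorithm, on every subset and with any output space, has a $\rho'$-zCDP extension.

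On $\mathcal X^n$ it is immediate that $\rho\le\operatorname{ext}(\rho)\le\rho n^2$. We know of no better general bound in either direction, and the analogue of the pure theorem would be $\operatorname{ext}(\rho)=O(\rho)$.

### 1.1 Contributions

The informal statements below concern $\mathcal X^n$ with $2\le|\mathcal X|\le n^{O(1)}$.

**A Tight Additive Price.** Our first result determines the cost up to constants unless $\rho$ is very small. The range includes all constant $\rho$.

**Theorem 1 (Informal).** *For all $\rho$, $\operatorname{ext}(\rho)=O(\rho+\log n)$. For every fixed $\eta>0$ and all $\rho\ge n^{-2/3+\eta}$,*
$$\operatorname{ext}(\rho)=\Theta(\rho+\log n).$$

Thus an algorithm whose parameter on $\mathcal H$ tends to zero polynomially can have only extensions whose parameter tends to infinity.

**A Nearly Tight Multiplicative Price.** For very small $\rho$ there is a better extension.

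**Theorem 2 (Informal).** *For all $\rho$, $\operatorname{ext}(\rho)=O(\rho\,(n\log n)^{2/3})$. For $\rho\le n^{-4/3}$, a Gaussian mechanism shows that*
$$\operatorname{ext}(\rho)=\Omega\big(\rho\, n^{2/3}/\log^{1/3}n\big).$$

For $n^{-4/3}\ll\rho\ll n^{-2/3}$ we show that the loss factor lies between $\Omega(\sqrt n)$ and $\tilde O(n^{2/3})$, and we leave the exact exponent in that window open. Our extensions, like the general one for pure privacy, are not computationally efficient.

**Techniques.** Both upper bounds build unnormalized densities and normalize at the end, a device of [BCSZ18a]. The new ingredient is a recursion. Each dataset inherits the densities of its neighbors and pulls them, by a geometric mean, toward the nearest dataset in $\mathcal H$. The pull is just strong enough to keep the tails under control. Averaging at a scale set by the distance to $\mathcal H$ is classical in Lipschitz extension [LN05], as is smoothing along stopped random walks [Bal92, MN13].

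Both lower bounds take $\mathcal H$ to be a net. The use of a linear map whose Lipschitz constant is smaller on a net goes back to [JL84]. We analyze such a map by fingerprinting [BUV14, DSSUV15], in its exponential-family form [KMS22, LT25].

## 2 Notation and Preliminaries

**The Input Graph.** We assume that $\mathcal M$ has diameter at most $n$. Let $B(z)$ consist of $z$ and its neighbors, and let $N\ge3$ be an upper bound on $|B(z)|$. For $\mathcal X^n$ we take $N=n|\mathcal X|$. Logarithms are natural, and $c,C$ denote positive absolute constants.

Fix a $\rho$-zCDP algorithm on a nonempty set $\mathcal H$. Its output distributions are mutually absolutely continuous, so they have densities $p_x$, $x\in\mathcal H$, with values in $(0,\infty)$, relative to a common measure. For $z\in\mathcal M$, let $s(z)$ be a nearest point of $\mathcal H$, and put
$$r(z)=d(z,\mathcal H),\qquad \bar p_z=p_{s(z)},\qquad \theta_z=\frac5{5+r(z)} .$$
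We call $r(z)$ the *height* of $z$. On $\mathcal H$ we have $\theta_z=1$ and $\bar p_z=p_z$.

**Moments.** For positive functions $u,v$ and $\gamma\ge0$, let
$$M_\gamma(u,v)=\int u^{1+\gamma}v^{-\gamma},\qquad M_0(u)=\int u .$$
Two probability densities $p,q$ are *$\tau$-close* if $M_\gamma(p,q)$ and $M_\gamma(q,p)$ are at most $e^{\tau\gamma(1+\gamma)}$ for all $\gamma\ge0$. Definition 1.1 says that $p_x$ and $p_y$ are $\rho\,d(x,y)^2$-close. For $\tau$-close densities, $\mathrm{KL}(p\|q)\le\tau$ and $\chi^2(p\|q)\le e^{2\tau}-1$.

**Lemma 2.1.** *Let $\theta\in[0,1]$.*

1. *$M_\gamma(u,v)$ is convex in $u$ and nonincreasing in $v$. Moreover, $M_\gamma(\sum_k u_k,\sum_k v_k)\le\sum_kM_\gamma(u_k,v_k)$.*
2. *$M_\gamma(u_1^\theta u_2^{1-\theta},v)\le M_\gamma(u_1,v)^\theta M_\gamma(u_2,v)^{1-\theta}$, and $\log M_\gamma(u,v)$ is convex in $\gamma$.*
3. *$M_\gamma(u,v^\theta u^{1-\theta})=M_{\gamma\theta}(u,v)$.*
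4. *If $p,q$ are $a^2$-close and $q,q'$ are $b^2$-close, then $p,q'$ are $(a+b)^2$-close.*

Part 4 is the group privacy bound of [BS16]. It shows that privacy on $\mathcal M$ need only be checked on neighbors. We also use the Donsker–Varadhan inequality
$$\mathbb E_Qf\le\mathrm{KL}(Q\|P)+\log\mathbb E_Pe^f.\tag{2.1}$$

## 3 Extension at Additive Cost

### 3.1 Main Algorithm

The algorithm mixes a sequence of generations. Generation $k$ at $z$ averages generation $k-1$ over $B(z)$. The pull toward $\bar p_z$ begins once $k$ reaches the height of $z$.

> **Algorithm 1.** Let $\kappa=1+\rho$ and $u_{z,0}=\bar p_z$. For $k\ge1$, let
> $$a_{z,k}=\frac1{|B(z)|}\sum_{w\in B(z)}u_{w,k-1},\qquad u_{z,k}=\begin{cases}a_{z,k}&\text{if }k<r(z),\\ \bar p_z^{\,\theta_z}\,a_{z,k}^{1-\theta_z}&\text{if }k\ge r(z).\end{cases}$$
> On input $z$, sample from the density proportional to $u_z=\sum_{k\ge0}e^{-\kappa k^2}u_{z,k}$.

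The delay matters. Pulling a generation costs about $\rho\, r(z)$ in privacy loss, and this is affordable only for generations whose weight is at most about $e^{-\kappa r(z)^2}$.

**Theorem 3.1.** *Algorithm 1 is a $C(\rho+\log N)$-zCDP extension. Hence $\operatorname{ext}(\rho)\le C(\rho+\log N)$ on every input graph.*

### 3.2 A Matching Lower Bound

**Theorem 3.2.** *For every $\eta\in(0,1/2)$ there is $n_0$ such that the following holds on $\mathcal X^n$, for all $n\ge n_0$ and all finite $\mathcal X$ with $|\mathcal X|\ge2$. If $\rho\ge n^{-2/3+\eta}\log N$, then*
$$\operatorname{ext}(\rho)\ge\frac\eta4\,(\rho+\log N).$$

So the dependence on the universe size in Theorem 3.1 is also optimal in this range.

## 4 Extension at Multiplicative Cost

### 4.1 A Second Algorithm for Small $\rho$

Averaging over $B(z)$ loses a factor $N$ in density, which is too much when the target parameter is below 1. We therefore replace the average by a maximum.

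> **Algorithm 2.** Let $v_z^{(0)}=\bar p_z$ and
> $$v_z^{(j+1)}=\bar p_z^{\,\theta_z}\Big(\max_{w\in B(z)}v_w^{(j)}\Big)^{1-\theta_z}.$$
> On input $z$, sample from the density proportional to $v_z=\lim_jv_z^{(j)}$.

The privacy loss of this algorithm grows linearly with height. For the nearest-point rule $z\mapsto\bar p_z$, it can grow quadratically.

**Proposition 4.1.** *Algorithm 2 is an extension. On any two neighbors of height at most $h$, its output densities are $C\rho(h+1)\log N$-close.*

At large heights we switch gradually to a fixed distribution.

**Proposition 4.2.** *Let $R\ge1$ be an integer. Suppose an extension has positive densities $q_z$ that are $\tau$-close on any two neighbors of height at most $2R$. Then there is a $C(\tau+\rho n^2/R^2)$-zCDP extension.*

Balancing the two costs gives the exponent $2/3$.

**Theorem 4.3.** *On every input graph and for every $\rho>0$,*
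$$\operatorname{ext}(\rho)\le C\rho\,\min\{(n\log N)^{2/3},\ n\}.$$

### 4.2 Lower Bounds for the Gaussian Mechanism

**Theorem 4.4.** *Let $n$ be sufficiently large and $0<\rho\le n^{-1/2}$. There are $\mathcal H\subseteq\{\pm1\}^n$, a matrix $A$ and $\sigma>0$ such that $x\mapsto\mathcal N(Ax,\sigma^2I)$ is $\rho$-zCDP on $\mathcal H$, while every $\rho'$-zCDP extension of it has*
$$\rho'\ge c\rho\,\min\Big\{\frac{n^{2/3}}{\log^{1/3}n},\ \Big(\frac{n^2}{\rho}\Big)^{1/5}\Big\}.$$

The bound applies to every larger universe, by restricting an extension to a binary subcube.

**Corollary 4.5.** *On $\mathcal X^n$ with $2\le|\mathcal X|\le n^{O(1)}$:*

1. *$\operatorname{ext}(\rho)=\Theta(\rho+\log n)$ for $\rho\ge n^{-2/3+\eta}$, where $\eta>0$ is fixed.*
2. *$\operatorname{ext}(\rho)=\tilde\Theta(\rho n^{2/3})$ for $\rho\le n^{-4/3}$, and $\sup_\rho\operatorname{ext}(\rho)/\rho=\tilde\Theta(n^{2/3})$.*
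3. *$\operatorname{ext}(\rho)=O(\rho)$ if and only if $\rho=\Omega(\log n)$.*

Let $\Phi$ be the standard normal distribution function. Following [DRS22], call an algorithm with output laws $P_x$ *$\mu$-GDP on $\mathcal H$* if $\Phi^{-1}(P_x(S))\le\Phi^{-1}(P_y(S))+\mu\,d(x,y)$ for all $x,y\in\mathcal H$ and all events $S$. Define $\operatorname{ext}_G(\mu)$ as before.

**Corollary 4.6.** *In the setting of Corollary 4.5, $\operatorname{ext}_G(\mu)=\Theta(\mu+\sqrt{\log n})$ for $\mu\ge n^{-1/3+\eta}$, and $\sup_\mu\operatorname{ext}_G(\mu)/\mu=\tilde\Theta(n^{1/3})$.*

## 5 A General Normalization Technique

Our constructions produce functions of unknown mass, and our moment bounds carry constant prefactors. The next statement removes both defects. It holds for arbitrarily small $\tau$, and on any measure space.

**Proposition 5.1.** *There is an absolute constant $C_0$ with the following property. Let $\tau>0$, and let $u,v$ be positive integrable functions such that, for all $\gamma\ge0$,*
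$$M_\gamma(u,v)\le3M_0(u)\,e^{\tau\gamma(1+\gamma)},\qquad M_\gamma(v,u)\le3M_0(v)\,e^{\tau\gamma(1+\gamma)}.$$
*Then $u/M_0(u)$ and $v/M_0(v)$ are $C_0\tau$-close.*

## 6 Proofs for Sections 2 and 5

*Proof of Lemma 2.1.* The function $(u,v)\mapsto u^{1+\gamma}v^{-\gamma}$ is convex, homogeneous of degree one, and nonincreasing in $v$. This gives part 1. Part 2 is Hölder's inequality, and part 3 is an identity between the integrands.

For part 4, write $M_\gamma(p,q')=\int q\,(p/q)^{1+\gamma}(q/q')^\gamma$. Hölder's inequality with exponents $1+t$ and $1+1/t$ gives
$$\log M_\gamma(p,q')\le(a^2+b^2)\gamma(1+\gamma)+a^2t(1+\gamma)^2+b^2\gamma^2/t .$$
Choose $t=b\gamma/(a(1+\gamma))$. The other direction is symmetric. ∎

*Proof of Proposition 5.1.* Let $p,q$ be the normalized functions. The masses cancel in the product, so
$$M_\gamma(p,q)\,M_\gamma(q,p)\le9e^{2\tau\gamma(1+\gamma)}.$$
Each factor is at least 1 by Jensen's inequality. Therefore
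$$\log M_\gamma(p,q),\ \log M_\gamma(q,p)\le3+2\tau\gamma(1+\gamma).\tag{6.1}$$
Define $\gamma_0>0$ by $\tau\gamma_0(1+\gamma_0)=1$. By symmetry it suffices to bound $M_\gamma(p,q)$. We distinguish three cases.

*Case $\gamma\ge\gamma_0/2$.* Here $\tau\gamma(1+\gamma)\ge1/4$, so (6.1) is at most $14\tau\gamma(1+\gamma)$.

*Case $\gamma<\gamma_0/2$ and $\gamma_0\le1$.* Since $M_0(p)=1$, convexity and (6.1) give $\log M_\gamma(p,q)\le5\gamma/\gamma_0\le10\tau\gamma$.

*Case $\gamma<\gamma_0/2$ and $\gamma_0>1$.* Let $L=\log(p/q)$. Taylor's theorem gives
$$e^{\gamma L}-1+\gamma(e^{-L}-1)\le\tfrac12\gamma(1+\gamma)L^2\max\{e^{\gamma L},e^{-L}\}.$$
As $x^2\le e^x$ for $x\ge0$, we have $L^2\le4\gamma_0^{-2}e^{\gamma_0|L|/2}$. So the right side is at most
$$2\gamma(1+\gamma)\gamma_0^{-2}\big(e^{\gamma_0L}+e^{-(1+\gamma_0)L}\big).$$
Integrate against $p$, and use $\int pe^{-L}=1$ and $\gamma_0^{-2}\le2\tau$. By (6.1),
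$$M_\gamma(p,q)-1\le4\tau\gamma(1+\gamma)\big(M_{\gamma_0}(p,q)+M_{\gamma_0}(q,p)\big)\le8e^5\tau\gamma(1+\gamma).\qquad∎$$

## 7 Proof of Theorem 3.1

**Definitions and Notation.** A positive function $f$ is *$K$-anchored at $z$* if
$$M_\gamma(f,p_x)\le K\exp\big(16\rho\gamma(1+\gamma)\,d(z,x)^2\big)\qquad\text{for all }x\in\mathcal H,\ \gamma\ge0.$$
Since $d(s(z),x)\le2d(z,x)$, the density $\bar p_z$ is $1$-anchored at $z$.

**Main Lemmata.** The first lemma shows that one pull compensates for one step in the graph.

**Lemma 7.1.** *Let $z\notin\mathcal H$. Suppose that, for all $x\in\mathcal H$ and $\gamma\ge0$,*
$$M_\gamma(f,p_x)\le K\exp\big(16\rho\gamma(1+\gamma)(d(z,x)+1)^2\big).$$
*Then $\bar p_z^{\,\theta_z}f^{1-\theta_z}$ is $K^{1-\theta_z}$-anchored at $z$.*

*Proof.* Write $r=r(z)$ and $d=d(z,x)$, so that $1\le r\le d$. By Lemma 2.1(2), it suffices to check that
$$4\theta_zd^2+16(1-\theta_z)(d+1)^2\le16d^2.$$
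Multiplying by $5+r$, this becomes $16r(2d+1)\le60d^2$. It holds because $r(2d+1)\le3d^2$. ∎

**Lemma 7.2.** *Every $u_{z,k}$ in Algorithm 1 is $1$-anchored at $z$.*

*Proof.* We use induction on $k$. If $z\in\mathcal H$, then $u_{z,k}=p_z$ and the claim holds.

Suppose $k<r(z)$. Height changes by at most one along an edge, so no pull occurs in the recursion that defines $u_{z,k}$. Hence $u_{z,k}$ is a convex combination of densities $\bar p_w$ with $d(w,z)\le k$. For such $w$ and any $x\in\mathcal H$,
$$d(s(w),x)\le(r(z)+k)+k+d(z,x)\le4d(z,x).$$
The claim follows by convexity.

Suppose $k\ge r(z)\ge1$. By induction and convexity, $a_{z,k}$ satisfies the hypothesis of Lemma 7.1 with $K=1$. That lemma gives the claim. ∎

*Proof of Theorem 3.1.* For $z\in\mathcal H$, $u_z$ is a multiple of $p_z$, so the algorithm is an extension. Lemma 7.2 with $\gamma=0$ shows that $u_z$ is integrable. The term $k=0$ shows that $M_0(u_z)\ge1$.

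Let $w,z$ be neighbors and put $r=r(z)$. Fix $k\ge0$. Let $\theta=\theta_z$ if $k+1\ge r$, and $\theta=0$ otherwise. In both cases,
$$u_{z,k+1}\ge N^{-1}\bar p_z^{\,\theta}u_{w,k}^{1-\theta},\qquad \theta(r+1)\le5,\qquad\theta(r+1)^2\le5(k+2).$$
Since $d(w,s(z))\le r+1$, Lemma 2.1(3) and Lemma 7.2 give
$$M_\gamma(u_{w,k},u_{z,k+1})\le N^\gamma M_{\gamma\theta}(u_{w,k},\bar p_z)\le N^\gamma\exp\big(80\rho\gamma(k+2)+400\rho\gamma^2\big).$$

Now pair term $k$ of $u_w$ with term $k+1$ of $u_z$. By Lemma 2.1(1) and $\rho\le\kappa$,
$$\begin{aligned}M_\gamma(u_w,u_z)&\le\sum_{k\ge0}e^{-\kappa k^2+\gamma\kappa(2k+1)}M_\gamma(u_{w,k},u_{z,k+1})\\&\le e^{\gamma(161\kappa+\log N)+400\kappa\gamma^2}\sum_{k\ge0}e^{-\kappa k^2+82\kappa\gamma k}.\end{aligned}$$
We have $82\gamma k\le k^2/2+3362\gamma^2$ and $\sum_{k\ge0}e^{-k^2/2}<2$. Thus
$$M_\gamma(u_w,u_z)\le2M_0(u_w)\exp\big(4000(\kappa+\log N)\gamma(1+\gamma)\big).$$
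The same bound holds with $w$ and $z$ exchanged. Since $\kappa\le\rho+\log N$, Proposition 5.1 completes the proof. ∎

## 8 Proof of Theorem 3.2

Two neighbors with output laws $\mathcal N(0,1)$ and $\mathcal N(\sqrt{2\rho},1)$ show that $\operatorname{ext}(\rho)\ge\rho$. This proves the theorem when $\rho\ge\log N$. So assume $\rho<\log N$. It suffices to show that $\operatorname{ext}(\rho)\ge\frac\eta2\log N$.

**Construction of the Algorithm.** Let $\beta=\rho/(4C_0)$ and $R=\lceil2\beta^{-1}\log N\rceil$. Let $\mathcal H\subseteq\mathcal X^n$ be a maximal set with pairwise distances at least $R$. Every dataset then has height less than $R$.

On input $x\in\mathcal H$, output $Y\in\mathcal X^n$ with probability
$$P_x(y)\propto e^{-\beta d(x,y)^2}.$$
The normalizing constant is at least 1 and does not depend on $x$.

Let $T=d(x,Y)$. At most $N^k$ points lie at distance $k$ from $x$, so $P_x(T=k)\le e^{-\beta k^2/2}$ for $k\ge R$. Also $\sum_{k\ge R}e^{-\beta k^2/4}\le\sum_{k\ge1}N^{-k/2}\le1$. Using $\lambda k\le\beta k^2/4+\lambda^2/\beta$, we obtain, for $\lambda\ge0$,
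$$\mathbb E_{P_x}e^{\lambda T}\le2e^{\lambda R+\lambda^2/\beta},\qquad \mathbb E_{P_x}e^{\beta T^2/4}\le2e^{\beta R^2/4}.\tag{8.1}$$

Let $x'\in\mathcal H$ be at distance $\ell\ge R$ from $x$. Then $d(x',Y)^2-T^2\le\ell^2+2\ell T$. By (8.1) with $\lambda=2\gamma\beta\ell$,
$$M_\gamma(P_x,P_{x'})\le e^{\gamma\beta\ell^2}\,\mathbb E_{P_x}e^{2\gamma\beta\ell T}\le2e^{4\beta\ell^2\gamma(1+\gamma)}.$$
By Proposition 5.1, the algorithm is $\rho$-zCDP on $\mathcal H$.

**Every Extension Reconstructs Its Input.** Let $(Q_z)$ be a $\rho'$-zCDP extension. We may assume $\rho'\le\log N$.

For any $z$ and $x=s(z)$, group privacy gives $\mathrm{KL}(Q_z\|P_x)\le\rho'R^2$. By (2.1), (8.1) and $\beta R^2\ge1$,
$$\mathbb E_{Q_z}d(x,Y)^2\le4R^2(1+\rho'/\beta).$$
By Markov's inequality and $d(z,x)<R$, there is a number $t$, independent of $z$, such that
$$Q_z(d(z,Y)\le t)\ge\tfrac12,\qquad 1\le t\le C\Big(\frac{\log N}{\rho}\Big)^{3/2}\le Cn^{1-3\eta/2}.$$
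For large $n$ we have $t\le n/2$.

**Comparing Neighbors.** Choose $z\in\mathcal X^n$ and $i\in[n]$ uniformly. Obtain $z'$ by replacing $z_i$ with a uniformly chosen different symbol. Let
$$S=\{y:\ d(y,z)\le t,\ y_i=z_i\}.$$
Averaging over $i$ gives $\mathbb E\,Q_z(S)\ge\frac12(1-t/n)\ge\frac14$.

Now condition on $z'$ and on an output $y$ drawn from $Q_{z'}$. The pair $(i,z_i)$ is uniform over $n(|\mathcal X|-1)$ possibilities. For $y$ to lie in $S$, we need $d(y,z')\le t+1$ and $z_i=y_i\ne z_i'$. At most $t+1$ of the possibilities allow this. Therefore
$$\mathbb E\,Q_{z'}(S)\le\frac{t+1}{n(|\mathcal X|-1)}.$$

By Cauchy–Schwarz, $Q_z(S)^2\le M_1(Q_z,Q_{z'})\,Q_{z'}(S)\le e^{2\rho'}Q_{z'}(S)$. Taking expectations and using Jensen's inequality,
$$e^{2\rho'}\ge\frac{n(|\mathcal X|-1)}{16(t+1)}\ge c\,|\mathcal X|\,n^{3\eta/2}.$$
For $n\ge n_0(\eta)$, the right side is at least $N^\eta$. ∎

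## 9 The Proof of the $n^{2/3}$-Upper Bound

*Proof of Proposition 4.1.* Since $z\in B(z)$, we have $v_z^{(1)}\ge v_z^{(0)}$. The recursion is monotone, so the iterates increase. They are bounded pointwise by $\max_xp_x$. Hence the limit exists and satisfies
$$v_z\ge\bar p_z,\qquad v_z=\bar p_z^{\,\theta_z}\Big(\max_{w\in B(z)}v_w\Big)^{1-\theta_z}.\tag{9.1}$$
In particular, $v_z=p_z$ on $\mathcal H$.

We claim that $v_z^{(j)}$ is $N^{r(z)}$-anchored at $z$. This is clear if $j=0$ or $z\in\mathcal H$. Otherwise put $r=r(z)$ and $f=\max_{w\in B(z)}v_w^{(j-1)}$. Then
$$M_\gamma(f,p_x)\le\sum_{w\in B(z)}M_\gamma(v_w^{(j-1)},p_x).$$
By induction, $f$ satisfies the hypothesis of Lemma 7.1 with $K=N^{r+2}$. Since $(1-\theta_z)(r+2)=r(r+2)/(r+5)\le r$, the claim follows. It passes to $v_z$ by monotone convergence.

Let $w,z$ be neighbors and put $b=r(z)+1$. By (9.1) and Lemma 2.1(3),
$$M_\gamma(v_w,v_z)\le e^{\Lambda(\gamma\theta_z)},\qquad\text{where }\Lambda(t)=\log M_t(v_w,\bar p_z).$$
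The function $\Lambda$ is convex, and $\Lambda(0)=\log M_0(v_w)\ge0$. Both $r(w)$ and $d(w,s(z))$ are at most $b$, so the claim gives
$$\Lambda(t)\le b\log N+16\rho b^2t(1+t).$$
Take $t=\gamma\theta_z\le5\gamma/b$, and compare with the point $tb\log N\ge t$. Convexity gives
$$\Lambda(t)-\Lambda(0)\le\frac{\Lambda(tb\log N)}{b\log N}\le1+16\rho b^2t\,(1+tb\log N)\le1+400\rho b(\log N)\,\gamma(1+\gamma).$$
Thus
$$M_\gamma(v_w,v_z)\le e\,M_0(v_w)\exp\big(400\rho b(\log N)\gamma(1+\gamma)\big).$$
Exchange $w$ and $z$, and apply Proposition 5.1. ∎

*Proof of Proposition 4.2.* Fix $x_0\in\mathcal H$ and put $p_*=p_{x_0}$. Let $z$ have height at most $2R$. Applying Lemma 2.1(4) along a shortest path to $s(z)$, and then to $x_0$, shows that $q_z$ and $p_*$ are $\lambda^2$-close, where
$$\lambda=2R\sqrt\tau+n\sqrt\rho.$$

Let $\delta=\pi/(2R)$. For an integer $j$, let $t_j=\sin^2(\delta\min\{\max\{j,0\},R\})$. Define
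$$g_z(t)=q_z^{1-t}p_*^{\,t},\qquad u_z=g_z(t_{r(z)})+g_z(t_{r(z)-R}).$$
Then $u_z=2p_z$ on $\mathcal H$, and $u_z=2p_*$ at heights $2R$ and above. One of the two terms is always a probability density, and the other has mass at most 1. So $1\le M_0(u_z)\le2$.

Consider neighbors $z,w$ of height at most $2R$; all other neighbors have $u_z=u_w$. We compare corresponding terms $g_z(t)$ and $g_w(t')$. Here $t=\sin^2a$ and $t'=\sin^2a'$, where $a,a'\in[0,\pi/2]$ are multiples of $\delta$ with $|a-a'|\le\delta$. We have
$$\frac{g_z(t)}{g_w(t')}=\Big(\frac{q_z}{q_w}\Big)^{1-t'}\Big(\frac{p_*}{q_z}\Big)^{t-t'}.$$
By Cauchy–Schwarz, $M_\gamma(g_z(t),g_w(t'))\le\sqrt{I_1I_2}$, where
$$I_1=\int g_z(t)\Big(\frac{q_z}{q_w}\Big)^{2\gamma(1-t')},\qquad I_2=\int g_z\big(t+2\gamma(t-t')\big).$$

*The integral $I_1$.* If $t=1$, then $g_z(t)=g_w(t)$. In that case we replace $q_z$ by $q_w$ throughout, which makes $I_1=1$.

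If $t<1$, then $\cos a\ge\sin\delta\ge\delta/2$. Hence $\cos a'\le3\cos a$, and so $\gamma':=2\gamma(1-t')/(1-t)\le18\gamma$. Hölder's inequality gives
$$I_1\le M_{\gamma'}(q_z,q_w)^{1-t}\le e^{324\tau\gamma(1+\gamma)}.$$

*The integral $I_2$.* Let $\zeta$ be the distance from $t+2\gamma(t-t')$ to $[0,1]$. If $\zeta=0$, then $I_2\le1$. Otherwise $I_2$ equals $M_\zeta(q_z,p_*)$ or $M_\zeta(p_*,q_z)$. In every case $I_2\le e^{\lambda^2\zeta(1+\zeta)}$.

The identity $t-t'=\sin(a-a')\sin(a+a')$ shows that
$$|t-t'|\le\delta\qquad\text{and}\qquad|t-t'|\le2\delta\sin a\cos a+\delta^2.$$
The first bound gives $\zeta\le2\gamma\delta$. If $t+2\gamma(t-t')<0$, the second gives
$$\zeta\le4\gamma\delta\sin a+2\gamma\delta^2-\sin^2a\le4\delta^2\gamma(1+\gamma).$$
If $t+2\gamma(t-t')>1$, the same calculation applies with $\cos a$ in place of $\sin a$. Hence
$$\zeta(1+\zeta)\le8\delta^2\gamma(1+\gamma)\le20\gamma(1+\gamma)/R^2.$$

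Summing over the two terms with Lemma 2.1(1),
$$M_\gamma(u_z,u_w)\le2M_0(u_z)\exp\big(C(\tau+\lambda^2/R^2)\gamma(1+\gamma)\big).$$
Finally, $\lambda^2/R^2\le8\tau+2\rho n^2/R^2$. By Proposition 5.1, the normalized functions $u_z$ form the required extension. ∎

*Proof of Theorem 4.3.* First take $q_z=\bar p_z$. Neighbors of height at most $2R$ have nearest points within distance $4R+1$ of each other. So Proposition 4.2 applies with $\tau=25\rho R^2$. The choice $R=\lceil\sqrt n\rceil$ gives $\operatorname{ext}(\rho)\le C\rho n$. This proves the theorem when $\log N>n^2$.

Otherwise take $q_z$ from Algorithm 2. By Proposition 4.1, we may use $\tau=C\rho R\log N$. The choice $R=\lceil(n^2/\log N)^{1/3}\rceil$ gives $\operatorname{ext}(\rho)\le C\rho(n\log N)^{2/3}$. ∎

## 10 Proof of Theorem 4.4

**Definitions and Notation.** Let $c_1\in(0,1)$ be a small absolute constant, chosen below. Put
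$$R=\Big\lfloor c_1\min\big\{(n^2/\log n)^{1/3},\,(n^2/\rho)^{1/5}\big\}\Big\rfloor,\qquad m=\big\lceil\max\{R\log n,\ \rho R^3\}\big\rceil.$$
For $\rho\le n^{-1/2}$ and large $n$, these satisfy
$$R\ge1,\qquad m\le n,\qquad\rho R\le1,\qquad R^2m\le2c_1^3n^2.\tag{10.1}$$

**Auxiliary Lemma.**

**Lemma 10.1.** *There is $A\in\{\pm1\}^{m\times n}$ with $\|A\|_{\mathrm{op}}\le C\sqrt n$ such that, for all $z,z'\in\{\pm1\}^n$,*
$$\|Az-Az'\|_2\le L\max\{d(z,z'),R\},\qquad\text{where }L=11\sqrt{m/R}.$$

*Proof.* Choose the entries independently and uniformly. Since $m\le n$, the operator norm bound holds with probability at least $3/4$ [Ver18, Theorem 4.4.5].

Fix $v\in\{0,\pm1\}^n$ with $k\ge1$ nonzero entries. The coordinates of $Av$ are independent sums of $k$ signs, so $\mathbb E\exp(\|Av\|_2^2/(4k))\le2^{m/2}$. By Markov's inequality,
$$\|Av\|_2^2\le4km+12k^2\log(2n)$$
except with probability $(2n)^{-3k}$. There are at most $(2n)^k$ such vectors. So with probability at least $1/2$ this holds for all $v$ at once.

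Since $\log(2n)\le2m/R$, the right side is at most $28\max\{k,R\}^2m/R$. Apply this to $v=(z-z')/2$. ∎

**Construction of the Algorithm.** Let $\mathcal H\subseteq\{\pm1\}^n$ be a maximal set with pairwise distances at least $R$. For $x\in\mathcal H$, let
$$P_x=\mathcal N(Ax,\sigma^2I_m),\qquad\sigma^2=L^2/(2\rho).$$
Then $D_\alpha(P_x\|P_{x'})=\alpha\|Ax-Ax'\|_2^2/(2\sigma^2)\le\alpha\rho\,d(x,x')^2$. So the mechanism is $\rho$-zCDP on $\mathcal H$.

Suppose it has a $\rho'$-zCDP extension $(Q_z)$ with $\rho'\le c_2\rho R$, where $c_2\le1$. We derive a contradiction when $c_1$ and $c_2$ are small enough. Note that $\rho'\le1$ by (10.1). Let $Y$ denote the output, and let $G(z)=\mathbb E_{Q_z}Y$.

**The Extension Has Small Bias.** Fix $z$ and let $x=s(z)$. By group privacy,
$$\mathrm{KL}(Q_z\|P_x)\le\rho'R^2\le\rho R^3\le m.$$
Applying (2.1) to $\|Y-Ax\|_2^2/(4\sigma^2)$, and to linear functions of $Y$, gives
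$$\mathbb E_{Q_z}\|Y-Ax\|_2^2\le6\sigma^2m,\qquad\|G(z)-Ax\|_2\le\sigma\sqrt{2\rho R^3}=11R\sqrt m.\tag{10.2}$$
Lemma 10.1 gives $\|Ax-Az\|_2\le11R\sqrt m$. By (10.1),
$$\|G(z)-Az\|_2\le22R\sqrt m\le32c_1^{3/2}n.\tag{10.3}$$

**Privacy Bounds the Total Influence.** Let $a_i$ be column $i$ of $A$, and let $z^{(i)}$ be $z$ with coordinate $i$ flipped. Since $\rho'\le1$, we have $\chi^2(Q_{z^{(i)}}\|Q_z)\le e^{2\rho'}-1\le7\rho'$. By Cauchy–Schwarz,
$$|\langle a_i,G(z^{(i)})-G(z)\rangle|\le\big(7\rho'\,\mathbb E_{Q_z}\langle a_i,Y-Ax\rangle^2\big)^{1/2}.$$
Sum over $i$, and use Cauchy–Schwarz again together with (10.2). For every $z$,
$$\sum_{i=1}^n|\langle a_i,G(z^{(i)})-G(z)\rangle|\le\sqrt{42\rho'n\sigma^2m}\ \|A\|_{\mathrm{op}}\le C\sqrt{c_2}\,nm.\tag{10.4}$$

**Small Bias Forces Large Total Influence.** Let $\xi\sim\mathcal N(0,I_m/m)$. Given $\xi$, let $Z_1,\dots,Z_n$ be independent signs with means $\mu_i=\tanh\langle a_i,\xi\rangle$. Put $g(\xi)=\mathbb E[G(Z)\mid\xi]$.

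The function $g$ is multilinear in the $\mu_i$. Its derivative in $\mu_i$ is $\frac12\mathbb E[Z_i(G(Z)-G(Z^{(i)}))\mid\xi]$, and $\nabla_\xi\mu_i=(1-\mu_i^2)a_i$. Hence (10.4) gives
$$\operatorname{div}g(\xi)\le C\sqrt{c_2}\,nm\qquad\text{for all }\xi.\tag{10.5}$$

On the other hand, each $\langle a_i,\xi\rangle$ is a standard Gaussian $W$. Let $b_0=\mathbb E[W\tanh W]$, a positive absolute constant. Then $\mathbb E\langle\xi,AZ\rangle=b_0n$. Gaussian integration by parts, (10.3) and $\mathbb E\|\xi\|_2\le1$ give
$$\mathbb E\operatorname{div}g(\xi)=m\,\mathbb E\langle\xi,G(Z)\rangle\ge mn\,(b_0-32c_1^{3/2}).$$
Choose $c_1$ so that the right side is at least $b_0mn/2$. Then choose $c_2$ small enough to contradict (10.5). Thus every extension has $\rho'>c_2\rho R$. ∎

## 11 Proofs of the Corollaries

*Proof of Corollary 4.5.* Here $\log N=\Theta(\log n)$. Part 1 follows from Theorems 3.1 and 3.2, the latter applied with a smaller $\eta$. For $\rho\le n^{-4/3}$ we have $(n^2/\rho)^{1/5}\ge n^{2/3}$, so part 2 follows from Theorems 4.3 and 4.4.

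For part 3, use part 1 when $\rho\ge n^{-1/2}$. When $\rho\le n^{-1/2}$, Theorem 4.4 gives $\operatorname{ext}(\rho)\ge c\rho\sqrt n$. ∎

*Proof of Corollary 4.6.* It suffices to show that the two definitions agree up to constants. A $\mu$-GDP pair of distributions is $\mu^2/2$-close [DRS22].

Conversely, let $P,Q$ be $\tau$-close, and put $h(t)=\sqrt{\log(1/t)}$. Hölder's inequality gives $P(S)\le e^{\tau\gamma}Q(S)^{\gamma/(1+\gamma)}$. Optimizing over $\gamma$, and using symmetry, gives
$$|h(P(S))-h(Q(S))|\le\sqrt\tau .$$
Apply this to $S$ and to its complement. Then $\psi(t)=h(1-t)-h(t)$ satisfies $|\psi(P(S))-\psi(Q(S))|\le2\sqrt\tau$.

For $t=\Phi(-x)\le1/2$, the Mills ratio bounds give $t\le C\Phi'(x)/(1+x)$ and $h(t)\le C(1+x)$. Hence
$$(\Phi^{-1})'(t)=\frac1{\Phi'(x)}\le\frac C{t\,h(t)}\le2C\psi'(t).$$
By symmetry the same comparison holds for $t\ge1/2$. So $P,Q$ form a $C\sqrt\tau$-GDP pair. It follows that
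$$c\sqrt{\operatorname{ext}(c\mu^2)}\le\operatorname{ext}_G(\mu)\le C\sqrt{\operatorname{ext}(\mu^2/2)},$$
and Corollary 4.5 applies. ∎
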